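\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}

\title{A sharp isoperimetric Weyl law on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $d$-dimensional space of real functions on the hypercube contains a function whose positivity set $A$ is nonempty and has edge boundary
$$
|\nabla A|\geq \kappa\,|A|\log_2 d,\qquad \kappa=0.4087\ldots.
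$$
The constant is explicit and best possible, and subcubes are not extremal. We determine the exact asymptotics of this min-max problem for $d=2^{\rho n}$, $0<\rho<1$; there is a phase transition at $\rho=0.741\ldots$. For Talagrand's functional $\E h_A^\beta$ we show that the dimension-free min-max value has order $(1+(2\beta-1)\log d)^\beta$, uniformly in $\beta\in[1/2,1]$. Thus the exponent $1/2$, at which the isoperimetric inequality for one set still holds, is exactly where the inequality for linear families fails. We also find the sharp dimension-free constant for the Bernstein widths of the $L^1$ Sobolev embedding on the hypercube. The lower bounds come from an induction for von Neumann entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q_n=\{-1,1\}^n$ carry the uniform probability measure $\mu$, with expectation $\E$. Write $x^j$ for the vertex obtained from $x$ by changing the sign of $x_j$; the pairs $\{x,x^j\}$ are the edges of $Q_n$. An isoperimetric inequality bounds the boundary of one set, much as a spectral gap bounds the energy of one function. This article studies the isoperimetric counterparts of the higher eigenvalues.

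\subsection{From one set to a linear family}
For $A\subset Q_n$, let $\nabla A$ be the set of edges with exactly one end in $A$. Put $h_A(x)=\#\{j:x^j\notin A\}$ for $x\in A$, and $h_A=0$ off $A$, so that $\E h_A=2^{-n}|\nabla A|$. For $\beta\geq1/2$ and $\mu(A)\leq1/2$ one has
\begin{equation}\label{eq:one}
\E h_A^\beta\geq\mu(A)\Big(\log_2\frac1{\mu(A)}\Big)^\beta,
\end{equation}
with equality on subcubes. The case $\beta=1$ is classical \cite{Harper,Hart}. Talagrand \cite{Tal} proved the case $\beta=1/2$ up to a constant. Building on work of Kahn and Park \cite{KP}, Beltran, Ivanisvili and Madrid \cite{BIM} proved \eqref{eq:one} for $\beta\geq\log_2(3/2)$. The range was extended in \cite{DIR}, and Durcik, Ivanisvili, Roos and Xie \cite{DIRX} reached $\beta=1/2$.

For $2\leq d\leq2^n$ we define, by analogy with the Courant--Fischer formula,
\begin{equation}\label{eq:W}
W(d,\beta,n)=\min_{\dim V=d}\ \max_{\substack{f\in V\\ \{f>0\}\neq\emptyset}}\frac{\E h^\beta_{\{f>0\}}}{\mu(f>0)},\qquad W(d,\beta)=\inf_{n}W(d,\beta,n).
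\end{equation}
Here $V$ runs over linear spaces of real functions on $Q_n$.

The first value follows from \eqref{eq:one}. A two-dimensional space contains a nonzero $f$ of mean zero, and one of the sets $\{\pm f>0\}$ has measure at most $1/2$. Together with the example $\operatorname{span}(1,x_1)$, this gives $W(2,\beta)=1$ for $\beta\geq1/2$. Inequality \eqref{eq:one} also handles spaces spanned by functions with disjoint supports, for which the maximum in \eqref{eq:W} is at least $(\log_2d)^\beta$.

For a general space, however, all positivity sets may have measure close to $1/2$, and then \eqref{eq:one} gives only a constant. The spectrum of the Laplacian gives no dimension-free growth either, since its first nonzero eigenvalue has multiplicity $n$. We prove that $W(d,1)$ nevertheless grows like $\log d$, and we find the constant.

Let $H$ be the binary entropy function, in bits, and set
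$$
\psi(\theta)=H\big(\sin^2(\theta/2)\big),\qquad 0\leq\theta\leq\pi .
$$
The ratio $\psi(\theta)/\theta$ has a unique maximum point $\theta_0=0.951\ldots$. Put
$$
\rho_0=\psi(\theta_0)=0.741\ldots,\qquad \kappa=\frac{\theta_0}{\pi\rho_0}=0.4087\ldots,\qquad
\omega(\rho)=\begin{cases}\kappa\rho,&0\leq\rho\leq\rho_0,\\ \psi^{-1}(\rho)/\pi,&\rho_0\leq\rho\leq1,\end{cases}
$$
where $\psi^{-1}$ takes values in $[0,\pi/2]$.

\begin{theorem}\label{thm:main}
For all $2\leq d\leq2^n$,
\begin{equation}\label{eq:main}
W(d,1,n)\geq n\,\omega\Big(\frac{\log_2d}{n}\Big)\geq\kappa\log_2d .
\end{equation}
If $n\to\infty$ and $n^{-1}\log_2d\to\rho\in(0,1)$, then $W(d,1,n)/n\to\omega(\rho)$. In particular,
$$
\lim_{d\to\infty}\frac{W(d,1)}{\log_2d}=\kappa .
$$
\end{theorem}

The space of all functions of $k$ coordinates, which is built from subcubes, gives the constant $1$ in place of $\kappa$. The asymptotically extremal spaces that we construct are random spaces of homogeneous polynomials. For $\rho<\rho_0$ they depend on only a proportion $\rho/\rho_0$ of the coordinates, and for $\rho\geq\rho_0$ they depend on all of them.

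For spaces in general position no normalization by $\mu(f>0)$ is needed, and the theorem becomes a statement about drawings of the cube.

\begin{corollary}\label{cor:draw}
Let $2\leq d<2^n$. Assign to the vertices of $Q_n$ vectors in $\R^d$, any $d$ of which are linearly independent. Then some hyperplane through the origin strictly separates the two ends of at least a proportion $\omega(n^{-1}\log_2d)$ of the edges. This proportion is asymptotically optimal when $n^{-1}\log_2d\to\rho\in(0,1)$.
\end{corollary}

Higher isoperimetric constants of graphs are usually defined through $d$ disjoint sets, as in the higher-order Cheeger inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT}, or through the min-max spectrum of the $1$-Laplacian \cite{Chang,DTZ}. On manifolds, the growth of the min-max areas of $d$-parameter families of hypersurfaces is given by the Weyl law of Liokumovich, Marques and Neves \cite{LMN}, which suggested our title. Those families need not be linear; see Remark~\ref{rem:limits}.

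\subsection{The critical exponent}
We write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants.

\begin{theorem}\label{thm:beta}
For all $d\geq2$ and all $\beta\in[1/2,1]$,
\begin{equation}\label{eq:beta}
W(d,\beta)\asymp\big(1+(2\beta-1)\log_2d\big)^\beta .
\end{equation}
\end{theorem}

For each fixed $\beta>1/2$, the order $(\log d)^\beta$ that \eqref{eq:one} gives for disjoint supports therefore persists for all spaces. At $\beta=1/2$, although \eqref{eq:one} is still true, there are spaces of arbitrarily large dimension in which every positivity set satisfies $\E\sqrt{h_A}\leq C\mu(A)$. The transition takes place when $\beta-1/2$ has order $1/\log d$.

\subsection{The discrete gradient}
Set $D_jf(x)=(f(x)-f(x^j))/2$. Sharp $L^1$ Poincar\'e inequalities for this gradient were recently obtained by Han and Wang \cite{HW}. Our last theorem is the corresponding sharp inequality for a $d$-dimensional space. Let
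$$
\sigma=\min_{0<\delta\leq1/2}\frac{\sqrt\delta}{H(\delta)}=0.616\ldots.
$$

\begin{theorem}\label{thm:L1}
Every $d$-dimensional space of real functions on $Q_n$ contains a nonzero $f$ with
\begin{equation}\label{eq:L1}
\sum_{j=1}^n\E|D_jf|\geq\sigma\,(\log_2d)\,\E|f| .
\end{equation}
No larger constant is valid for all $n$ and all sufficiently large $d$.
\end{theorem}

In other words, the $d$th Bernstein width in $L^1$ of the class $\{f:\sum_j\E|D_jf|\leq1\}$ is at most $1/(\sigma\log_2d)$, whatever the value of $n$. For Sobolev spaces on Euclidean domains of fixed dimension, the order of these widths was found by Bourgain and Gromov \cite{BG}. With the Euclidean length of the gradient in place of the sum in \eqref{eq:L1} there is no dimension-free growth, as Khintchine's inequality shows for the space of linear functions.

The inductive proofs of \eqref{eq:one} in \cite{Tal,KP,BIM} keep track of the measure of a set. We keep track of a positive semidefinite matrix built from the evaluation vectors of $V$. After a change of coordinates its von Neumann entropy detects $\log_2d$, while the entropy gained across one edge depends only on an angle. That angle is proportional to the probability that a random function of $V$ changes sign on the edge. The individual tools are classical and are credited where they appear.

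\begin{remark}\label{rem:limits}
Our lower bounds use linearity. We do not prove them for nonlinear families of genus $d$, which define the variational eigenvalues in \cite{Chang,DTZ}. Nor does the method settle the Fourier entropy--influence conjecture \cite{FK}: applied to the translates of one Boolean function, it returns only the familiar bound by the sum of the binary entropies of the influences.
\end{remark}

\section{The proofs}

\subsection{An inductive lemma}
Let $\varphi(t)=t\log_2t$, with $\varphi(0)=0$. For positive semidefinite matrices $X,Y$, and for a function $R$ on $Q_n$ with positive semidefinite values, define
$$
J(X,Y)=\frac{\tr\varphi(X)+\tr\varphi(Y)}2-\tr\varphi\Big(\frac{X+Y}2\Big),\qquad
\Ent(R)=\E\tr\varphi(R)-\tr\varphi(\E R).
$$
The following subadditivity is known; see \cite{CT}. For the scalar function $R=1_A$ it is \eqref{eq:one} with $\beta=1$.

\begin{lemma}\label{lem:tensor}
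We have $\Ent(R)\leq\sum_{j=1}^n\E J(R(x),R(x^j))$.
\end{lemma}

\begin{proof}
The relative entropy $S(X\|Z)=\tr X(\log_2X-\log_2Z)$ is jointly convex in $(X,Z)$ \cite{Lin}. Since $2J(X,Y)=S(X\|Z)+S(Y\|Z)$ for $Z=(X+Y)/2$, the function $J$ is jointly convex too. Let $R_j$ be the average of $R$ over the first $j$ coordinates. Then
$$
\E\tr\varphi(R_{j-1})-\E\tr\varphi(R_j)=\E J(R_{j-1}(x),R_{j-1}(x^j))\leq\E J(R(x),R(x^j))
$$
by Jensen's inequality. Sum over $j$.
\end{proof}

Each of our three theorems needs its own two-point inequality. We read $yy^T/|y|$ as $0$ when $y=0$.

\begin{lemma}\label{lem:two}
\begin{enumerate}[(a)]
\item If $u,v$ are unit vectors at angle $\theta$, then $J(uu^T,vv^T)=\psi(\theta)$ and $J(uu^T,0)=1/2$.
\item If $|y|,|z|\leq1$ and $0<\tau\leq1$, then
$$
J(yy^T,zz^T)\leq\frac7\tau\Big(\frac{|y-z|}2\Big)^{2-\tau}.
$$
\item For all vectors $y,z$,
$$
J\Big(\frac{yy^T}{|y|},\frac{zz^T}{|z|}\Big)\leq\frac{|y-z|}{2\sigma}.
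$$
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $J(cX,cY)=cJ(X,Y)$ for $c\geq0$. For $|s|\leq1$, the mean of $(1+s)uu^T$ and $(1-s)vv^T$ has trace $1$ and rank at most $2$. Computing its determinant on a plane containing $u$ and $v$, we get
\begin{equation}\label{eq:J}
J\big((1+s)uu^T,(1-s)vv^T\big)=1-H\Big(\frac{1+s}2\Big)+H(\lambda)\leq s^2+H(\lambda),
\end{equation}
where $\lambda\in[0,1/2]$ is defined by
$$
\lambda(1-\lambda)=(1-s^2)\,\delta(1-\delta),\qquad\delta=\sin^2(\theta/2).
$$
The inequality in \eqref{eq:J} holds because $1-H((1+s)/2)$ is a power series in $s^2$ with nonnegative coefficients, equal to $0$ at $s=0$ and to $1$ at $s=1$. The cases $s=0$ and $s=1$ give (a).

For (b) and (c) we may assume that $y,z$ are not both zero. For (b), put $w=|y-z|/2\leq1$ and $p=(|y|^2+|z|^2)/2\leq1$, and write $|y|^2=p(1+s)$. Then $2p|s|=|\langle y-z,y+z\rangle|\leq4w\sqrt p$, so $ps^2\leq4w^2$. Moreover $p\lambda$ is the second largest eigenvalue of
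$$
\tfrac12(yy^T+zz^T)=\tfrac14(y+z)(y+z)^T+\tfrac14(y-z)(y-z)^T,
$$
so $p\lambda\leq w^2$. We have $H(\lambda)\leq\lambda\log_2(e/\lambda)$, and $t\log_2(e/t)$ increases on $[0,1]$. Hence \eqref{eq:J} gives
$$
J(yy^T,zz^T)\leq4w^2+w^2\log_2(e/w^2).
$$
Part (b) follows from $w^\tau\ln(1/w)\leq1/(e\tau)$ and $4+(1+2/e)\log_2e<7$.

For (c), normalize so that $|y|=1+s$ and $|z|=1-s$. The left side is unchanged if $z$ is replaced by $-z$, so we may assume $\delta\leq1/2$. Put $\delta'=(1-s^2)\delta$. Then $|y-z|^2/4=s^2+\delta'\leq1$. Also $\lambda(1-\lambda)\leq\delta'(1-\delta')$, whence $\lambda\leq\delta'$. By \eqref{eq:J} it suffices to prove
$$
\sigma^{-1}\sqrt{t+\delta'}-t-H(\delta')\geq0\qquad\text{for }0\leq t\leq1-\delta'.
$$
The left side is concave in $t$, and it is nonnegative at $t=0$ by the definition of $\sigma$. At $t=1-\delta'$ we note that $1-\delta'+H(\delta')$ is the entropy of a distribution on three points. Therefore
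$$
1-\delta'+H(\delta')\leq\log_23<4-\tfrac32\log_23=2H(1/4)\leq\sigma^{-1},
$$
where the strict inequality amounts to $3^5<2^8$.
\end{proof}

\subsection{Choosing coordinates}
Part (a) of the next lemma rests on the radial isotropic position of Tyler \cite{Tyler}, Barthe \cite{Barthe} and Forster \cite{Forster}. Part (b) is Lewis's change of density \cite{Lewis}. Both are proved in Section~\ref{sec:app}.

\begin{lemma}\label{lem:position}
Let $V$ be a $d$-dimensional space of real functions on $Q_n$.
\begin{enumerate}[(a)]
\item There are a nonempty set $B\subset Q_n$, an integer $d'\geq1$ and a map $\Phi:Q_n\to\R^{d'}$ such that
\begin{equation}\label{eq:iso}
|\Phi|=1_B,\qquad\E\,\Phi\Phi^T\preceq I/d,
\end{equation}
and every set $A_g=\{x:\langle g,\Phi(x)\rangle>0\}$, $g\in\R^{d'}$, equals $\{f>0\}$ for some $f\in V$. If $d<2^n$ and each nonzero $f\in V$ has fewer than $d$ zeros, then one can take $B=Q_n$ and $\Phi=v/|v|$, where the coordinates of $v$ form a basis of $V$.
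\item There is a map $\Phi:Q_n\to\R^d$ whose coordinates form a basis of $V$ and which satisfies $\E\,[\Phi\Phi^T/|\Phi|]=I/d$.
\end{enumerate}
\end{lemma}

In the setting of (a), let $g$ be a standard Gaussian vector. For $x\in B$, let $\theta_j(x)$ be the angle between $\Phi(x)$ and $\Phi(x^j)$ if $x^j\in B$, and put $\theta_j(x)=\pi$ otherwise. By rotation invariance,
\begin{equation}\label{eq:angle}
\PP_g(x\in A_g,\ x^j\notin A_g)=\frac{\theta_j(x)}{2\pi}\quad(x\in B),\qquad\E_g\,\mu(A_g)=\frac{\mu(B)}2 .
\end{equation}

\subsection{Random spaces of polynomials}
All our examples come from Milman's proof of Dvoretzky's theorem \cite{Milman}. Fix $1\leq r\leq k\leq n$, put $m=\binom kr$, and let
$$
f_g(x)=\frac1{\sqrt m}\sum_{\substack{S\subset\{1,\dots,k\}\\|S|=r}}g_S\prod_{j\in S}x_j,\qquad g\in\R^m .
$$
Then $\|f_g\|_2=|g|/\sqrt m$. If $g$ is standard Gaussian, so is each $f_g(x)$. The correlation of $f_g(x)$ and $f_g(x^j)$ is $1-2r/k$ for $j\leq k$, and $1$ for $j>k$.

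\begin{lemma}\label{lem:random}
Let $F:L^2(Q_n)\to\R$ be $L$-Lipschitz with $F(0)\geq0$, and let $0<\eta\leq1$. Suppose that
$$
\E_gF(f_g)\leq-L\eta<0\qquad\text{and}\qquad1\leq d\leq\eta^3m/108 .
$$
Then there is a $d$-dimensional space $V$ in which every nonzero function has a positive multiple $f$ with $F(f)<0$. We may also require that each nonzero $f\in V$ have fewer than $d$ zeros.
\end{lemma}

\begin{proof}
Let $G$ be an $m\times d$ matrix with independent standard Gaussian entries, and put $Tu=f_{Gu}$. For a fixed unit vector $u$, Gaussian concentration \cite{DS} gives
$$
\PP\big(F(Tu)>-2L\eta/3\big)\leq e^{-\eta^2m/18}.
$$
The unit sphere has an $(\eta/9)$-net of size at most $(19/\eta)^d\leq e^{3d/\eta}\leq e^{\eta^2m/36}$. Since $d\leq m$, we also have $\PP(\|G\|>3\sqrt m)\leq e^{-m/2}$ \cite{DS}. Now $e^{-\eta^2m/36}+e^{-m/2}<1$, so for some $G$ we have $\|T\|\leq3$ and $F(Tu)\leq-2L\eta/3$ on the net. Consequently $F(Tu)\leq-L\eta/3$ on the whole sphere. As $F(0)\geq0$, the map $T$ is injective, and we let $V$ be its range. A small perturbation of $T$ keeps $F\circ T$ negative on the sphere and makes all its $d\times d$ minors nonzero.
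\end{proof}

To apply the lemma to sets we smooth the indicator functions. Given $\gamma>0$, let $\chi:\R\to[0,1]$ equal $0$ on $(-\infty,-\gamma]$, equal $1$ on $[0,\infty)$, and be affine in between. Put
$$
\tilde h_f(x)=\sum_{j=1}^n\chi(f(x))\,\chi(-f(x^j)),\qquad\tilde\mu(f)=\E\,[1-\chi(-f)].
$$
Then
\begin{equation}\label{eq:smooth}
h_{\{f>0\}}\leq\tilde h_f,\qquad\tilde\mu(f)\leq\mu(f>0),
\end{equation}
and
\begin{equation}\label{eq:lip}
\E|\tilde h_f-\tilde h_{f'}|\leq\frac{2n}\gamma\|f-f'\|_2,\qquad|\tilde\mu(f)-\tilde\mu(f')|\leq\frac1\gamma\|f-f'\|_2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}: the edge boundary}
We proceed in three steps.

\medskip\noindent\underline{Step 1}. The function $\omega$. On $(0,\pi/2]$ we have
$$
\psi'(\theta)=\sin\theta\,\log_2\cot(\theta/2),\qquad(\ln2)\,\psi''(\theta)=\cos\theta\,\ln\cot(\theta/2)-1 .
$$
Thus $\psi$ increases from $0$ to $1$, and $\psi''$ changes sign once, from $+$ to $-$. The function $\theta\psi'(\theta)-\psi(\theta)$ starts at $0$, has derivative $\theta\psi''(\theta)$, and ends at $-1$. It therefore has exactly one zero $\theta_0\in(0,\pi/2)$. This zero maximizes $\psi(\theta)/\theta$ on $(0,\pi]$, and $\psi$ is concave on $[\theta_0,\pi/2]$. The two pieces of $\omega$ have the same derivative at $\rho_0$. We conclude that $\omega$ is increasing and convex, that $\kappa\rho\leq\omega(\rho)\leq1/2$, and that
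\begin{equation}\label{eq:omega}
\omega(\psi(\theta))\leq\theta/\pi\qquad(0\leq\theta\leq\pi).
\end{equation}

\medskip\noindent\underline{Step 2}. The lower bound. Take $B$ and $\Phi$ from Lemma~\ref{lem:position}(a). Write $b=\mu(B)$, and let $\E_B$ denote the average over $B$. The matrix $R=\Phi\Phi^T$ is a projection at each point, so $\tr\varphi(R)=0$. Its mean has trace $b$ and eigenvalues at most $1/d$. Hence $\Ent(R)\geq b\log_2d$.

For $x\in B$, put $e_j(x)=\psi(\theta_j(x))$ if $x^j\in B$, and $e_j(x)=1$ otherwise. By Lemma~\ref{lem:two}(a), an edge leaving $B$ contributes $J=1/2$ at each of its two ends. So Lemma~\ref{lem:tensor} gives
$$
\log_2d\leq\sum_{j=1}^n\E_B\,e_j .
$$
In both cases $\omega(e_j)\leq\theta_j/\pi$, by Step 1. Jensen's inequality now yields
\begin{equation}\label{eq:key}
n\,\omega\Big(\frac{\log_2d}n\Big)\leq\frac1\pi\sum_{j=1}^n\E_B\,\theta_j=\frac{\E_g\E h_{A_g}}{\E_g\,\mu(A_g)},
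\end{equation}
where the equality is \eqref{eq:angle}. Empty sets contribute nothing to the last numerator or denominator. Therefore some nonempty $A_g$ has $\E h_{A_g}/\mu(A_g)$ at least as large as the left side. This proves \eqref{eq:main}.

\medskip\noindent\underline{Step 3}. The upper bound. Let $n^{-1}\log_2d\to\rho\in(0,1)$, and fix $0<\varepsilon\leq1/20$. Put $\alpha=\min\{1,\rho/\rho_0\}$. By the definition of $\omega$ there is $\theta\in(0,\pi/2)$ with
$$
\alpha\psi(\theta)>\rho,\qquad\alpha\theta/\pi\leq\omega(\rho)+\varepsilon .
$$
Take $k=\lfloor\alpha n\rfloor$ and $r=\lfloor k\sin^2(\theta/2)\rfloor$, so that $m=2^{(\alpha\psi(\theta)+o(1))n}$. With $\gamma=\varepsilon$, define
$$
F(f)=\E\tilde h_f-\Lambda\tilde\mu(f),\qquad\Lambda=n(\alpha\theta/\pi+10\varepsilon)\leq n .
$$
The probability that $f_g(x)>0>f_g(x^j)$ is at most $\theta/(2\pi)$ for $j\leq k$, and is zero for $j>k$. A standard Gaussian lies in a given interval of length $\varepsilon$ with probability at most $\varepsilon/2$. Hence
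$$
\E_g\E\tilde h_{f_g}\leq n\Big(\frac{\alpha\theta}{2\pi}+\varepsilon\Big),\qquad\E_g\tilde\mu(f_g)\geq\frac12-\varepsilon,
$$
and so $\E_gF(f_g)\leq-3\varepsilon n$. By \eqref{eq:lip}, $F$ is $(3n/\varepsilon)$-Lipschitz. Since $d/m\to0$, Lemma~\ref{lem:random} applies with $\eta=\varepsilon^2$ for large $n$. In view of \eqref{eq:smooth},
$$
W(d,1,n)\leq\Lambda\leq n(\omega(\rho)+11\varepsilon).
$$
This proves the first limit. For the second, combine \eqref{eq:main} with the choice $n=\lceil\rho_0^{-1}\log_2d\rceil$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:draw}]
Let $V$ be spanned by the $d$ coordinates of the given vectors. Each nonzero $f\in V$ has fewer than $d$ zeros, so we may take $B=Q_n$ and $\Phi=v/|v|$ in Lemma~\ref{lem:position}(a). Almost surely $\langle g,v\rangle\in V$ has no zeros. The expected proportion of edges on which it changes sign is $(\pi n)^{-1}\sum_j\E\theta_j$, which is at least $\omega(n^{-1}\log_2d)$ by \eqref{eq:key}.

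For optimality, take the space of Step 3 with the additional property in Lemma~\ref{lem:random}. For any $f$ in it, one of the sets $\{\pm f>0\}$ has measure at most $1/2$. Hence $f$ strictly changes sign on at most $\Lambda2^{n-1}$ of the $n2^{n-1}$ edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:beta}: smaller exponents}
Put $\tau=2\beta-1$ and $q=1/\beta$, and let $q'$ be the conjugate exponent, so that $1/q'=1-\beta\leq1/2$. We write $|\cdot|_q$ for the $\ell_q$ norm on $\R^n$.

When $\beta<1$, a few vertices with large $h_A$ can dominate the sum in Lemma~\ref{lem:tensor} while adding little to $\E h_A^\beta$. We remove their effect with the heat semigroup $P_t=e^{-t\sum_jD_j}$. The estimate \eqref{eq:stable} below follows Ledoux's method \cite{Led}; related noise sensitivity bounds appear in \cite{BIM,HW}.

\medskip\noindent\underline{Step 1}. A gradient bound. Fix $V$, and let $M$ be the maximum in \eqref{eq:W}. It is positive because $V$ contains a nonzero function of mean zero. Take $B$ and $\Phi$ from Lemma~\ref{lem:position}(a), and put $b=\mu(B)$ and $a_j=1_B|D_j\Phi|$. For $x\in B$ we have $a_j(x)\leq\theta_j(x)/2$. By \eqref{eq:angle} and Minkowski's inequality, $|a(x)|_q\leq\pi\,\E_gh_{A_g}(x)^\beta$. Therefore
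\begin{equation}\label{eq:a}
\E|a|_q\leq\frac{\pi Mb}2 .
\end{equation}
Since $\Phi$ vanishes off $B$, we also have
\begin{equation}\label{eq:sym}
|D_j\Phi(x)|\leq a_j(x)+a_j(x^j)\qquad(x\in Q_n).
\end{equation}

\medskip\noindent\underline{Step 2}. Smoothing. Let $\xi_1,\dots,\xi_n$ be independent signs of mean $e^{-s}$, and let $\zeta_j=(\xi_j-e^{-s})/\sqrt{1-e^{-2s}}$. With $\xi x$ the coordinatewise product, we have $P_s\Phi(x)=\E_\xi\Phi(\xi x)$ and
$$
D_jP_s\Phi(x)=(e^{2s}-1)^{-1/2}\,\E_\xi\big[\zeta_j\Phi(\xi x)\big].
$$
This formula from \cite{IVV} can be checked on monomials. The $\zeta_j$ are orthonormal and $|\Phi|\leq1$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_j|D_jP_s\Phi(x)|^2\leq\frac1{2s}.
\end{equation}
Each term is also at most $1$. Hence the vector $(|D_jP_s\Phi(x)|)_j$ has $\ell_{q'}$ norm at most $(2s)^{\beta-1}$. Its $j$th entry is unchanged by $x\mapsto x^j$. Using \eqref{eq:sym}, H\"older's inequality and \eqref{eq:a}, we obtain
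\begin{equation}\label{eq:stable}
\begin{aligned}
b-\E|P_t\Phi|^2&=\int_0^{2t}\sum_j\E\langle D_j\Phi,D_jP_s\Phi\rangle\,ds\\
&\leq2\,\E|a|_q\int_0^{2t}(2s)^{\beta-1}\,ds\leq4\pi Mt^\beta b .
\end{aligned}
\end{equation}
Choose $t$ by $t^\beta=1/(100M)$ and set $\Psi=P_t\Phi$. Then $\E|\Psi|^2\geq0.87\,b$.

By Cauchy--Schwarz and \eqref{eq:iso}, $|\E\Phi|^2\leq b/d\leq b/2$. The spectral gap then gives $\E|\Psi|^2\leq(1+e^{-2t})b/2$. Comparing the two bounds, we get
\begin{equation}\label{eq:t1}
t\leq1 .
\end{equation}

\medskip\noindent\underline{Step 3}. The lower bound. Assume for now that $\tau>0$ and $d\geq8$. By Jensen's inequality, $\E\Psi\Psi^T\preceq\E\Phi\Phi^T\preceq I/d$ and $\E|\Psi|\leq b$. Also $\varphi(y^2)\geq-1.07y$ for $0\leq y\leq1$. Hence
\begin{equation}\label{eq:entlow}
\Ent(\Psi\Psi^T)\geq0.87\,b\log_2d-1.07\,b\geq\tfrac12\,b\log_2d .
\end{equation}
Put $u_j=|D_j\Psi|$. By \eqref{eq:sym}, $u_j(x)\leq P_ta_j(x)+P_ta_j(x^j)$, and clearly $u_j(x)=u_j(x^j)$. Since $1-\tau=2(1-\beta)$, H\"older's inequality, \eqref{eq:bessel} and \eqref{eq:a} give
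$$
\sum_j\E u_j^{2-\tau}\leq2\,\E\sum_j(P_ta_j)\,u_j^{2(1-\beta)}\leq2t^{\beta-1}\,\E|P_ta|_q\leq\pi Mb\,t^{\beta-1}=\frac{\pi b}{100\,t}.
$$
Lemmas~\ref{lem:tensor} and~\ref{lem:two}(b) now show that $\Ent(\Psi\Psi^T)\leq7\pi b/(100\tau t)$. Together with \eqref{eq:entlow} this gives $1/t\geq\tau\log_2d$.

Combining this with \eqref{eq:t1}, which alone suffices when $\tau=0$ or $d<8$, we have $4/t\geq1+\tau\log_2d$ in all cases. Thus
$$
M=\frac{t^{-\beta}}{100}\geq\frac1{400}(1+\tau\log_2d)^\beta .
$$

\medskip\noindent\underline{Step 4}. The upper bound. With the convention $2^{1/0}=\infty$, set
$$
N=\big\lceil4\min\{d,2^{1/\tau}\}\big\rceil,\qquad r=22+\Big\lceil\frac{2\log_2d}{\log_2N}\Big\rceil,\qquad n=k=Nr,\qquad\gamma=N^{-1/2}.
$$
Then $N\geq4$ and
\begin{equation}\label{eq:par}
N^{\beta-1/2}\leq\sqrt{10},\qquad r\leq25+2\tau\log_2d .
\end{equation}

Condition on $f_g(x)=y$. Then $f_g(x^j)$ is Gaussian with mean $(1-2/N)y$ and variance at most $4/N$. If $y\leq-\gamma$, then $\tilde h_{f_g}(x)=0$. If $-\gamma<y<4\gamma$, we use $\tilde h_{f_g}(x)\leq n$. If $y\geq4\gamma$, the event $f_g(x^j)<\gamma$ requires a deviation of at least $y/4$ from the mean, so it has probability at most $e^{-Ny^2/128}$. In this last case Jensen's inequality bounds the conditional mean of $\tilde h_{f_g}(x)^\beta$ by $n^\beta e^{-Ny^2/256}$. Integrating in $y$, we find
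$$
\E_g\E(1+\tilde h_{f_g})^\beta\leq K:=Cr^\beta N^{\beta-1/2}
$$
for an absolute constant $C\geq1$. Since $\gamma\leq1/2$, we also have $\E_g\tilde\mu(f_g)\geq\PP(f_g(x)\geq1/2)\geq0.3$.

Let $F(f)=\E(1+\tilde h_f)^\beta-10K\tilde\mu(f)$. Then $\E_gF(f_g)\leq-2K$, and by \eqref{eq:lip} the function $F$ is Lipschitz with constant $L=5Kn\sqrt N$. Take $\eta=1/(3n\sqrt N)$, so that $L\eta\leq2K$. We have $m=\binom{Nr}r\geq N^r$, $r^3\leq2^r\leq N^{r/2}$ and $108\cdot27\leq N^6$. Hence
$$
\frac{\eta^3m}{108}\geq\frac{N^r}{108\cdot27\,r^3N^{9/2}}\geq N^{r/2-11}\geq d .
$$
Lemma~\ref{lem:random} and \eqref{eq:smooth} give $W(d,\beta,n)\leq10K$. By \eqref{eq:par} this is the upper bound in \eqref{eq:beta}. \qed

\subsection{Proof of Theorem~\ref{thm:L1}: the discrete gradient}
Take $\Phi$ from Lemma~\ref{lem:position}(b) and put $R=\Phi\Phi^T/|\Phi|$. Taking traces in $\E R=I/d$ shows that $\E|\Phi|=1$. By Jensen's inequality,
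$$
\Ent(R)=\E\varphi(|\Phi|)+\log_2d\geq\log_2d .
$$
Lemmas~\ref{lem:tensor} and~\ref{lem:two}(c) therefore give
$$
\sum_j\E|D_j\Phi|\geq\sigma(\log_2d)\,\E|\Phi| .
$$
For a standard Gaussian vector $g$ we have $\E_g|\langle g,y\rangle|=\sqrt{2/\pi}\,|y|$. So \eqref{eq:L1} holds on average for $f=\langle g,\Phi\rangle$, and hence for some $g\neq0$.

For sharpness, let $\delta$ attain the minimum defining $\sigma$, and fix $0<\varepsilon<1$. Take $k=n$, $r=\lfloor\delta n\rfloor$ and
$$
F(f)=\sum_j\E|D_jf|-n(\sqrt\delta+\varepsilon)\,\E|f| .
$$
This function is $3n$-Lipschitz. Since $D_jf_g(x)$ has variance $r/n\leq\delta$, we have $\E_gF(f_g)\leq-\sqrt{2/\pi}\,\varepsilon n$. Lemma~\ref{lem:random} applies with $\eta=\varepsilon/4$ and $d=\lfloor\eta^3m/108\rfloor$, for which $\log_2d=(H(\delta)+o(1))n$. Every function in the resulting space satisfies
$$
\sum_j\E|D_jf|\leq\Big(\frac{\sqrt\delta+\varepsilon}{H(\delta)}+o(1)\Big)(\log_2d)\,\E|f| .
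$$
Let $n\to\infty$ and then $\varepsilon\to0$. \qed

\section{Appendix}\label{sec:app}

We prove Lemma~\ref{lem:position} by the standard variational arguments. Let the coordinates of $v:Q_n\to\R^d$ be a basis of $V$. The vectors $v(x)$ span $\R^d$.

For (a), choose a subspace $U\neq\R^d$ that minimizes $\mu(v\notin U)/\codim U$, and among the minimizers choose one of largest dimension. Put $B=\{v\notin U\}$ and $d'=\codim U$. Comparison with the zero subspace gives $\mu(B)/d'\leq1/d$. Let $w(x)$ be the orthogonal projection of $v(x)$ onto $U^\perp\cong\R^{d'}$, and let $\nu$ be the uniform probability measure on $B$. By the choice of $U$,
$$
\nu(w\in Y)<\frac{\dim Y}{d'}\qquad\text{for every subspace }\{0\}\neq Y\subsetneq\R^{d'} .
$$
The set $B$ is finite and Grassmannians are compact. So there is $c>0$ such that $|w|\geq c$ on $B$ and
$$
\nu\big(\dist(w,Y)\geq c\big)\geq1-\frac{\dim Y}{d'}+c\qquad\text{for all such }Y .
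$$

Let $T\in SL_{d'}(\R)$ have singular values $s_1\leq\dots\leq s_{d'}$, and let $Y_i$ be the span of the first $i$ right singular vectors. If $\dist(w,Y_i)\geq c$, then $|Tw|\geq cs_{i+1}$. Consequently
$$
\E_\nu\ln|Tw|\geq\ln(cs_1)+\sum_{i=1}^{d'-1}\Big(1-\frac i{d'}+c\Big)\ln\frac{s_{i+1}}{s_i}=\ln c+c\ln\frac{s_{d'}}{s_1},
$$
where we used $\prod_is_i=1$. Thus $\E_\nu\ln|Tw|$ attains its minimum on $SL_{d'}(\R)$. For a minimizer $T$, put $\Phi=Tw/|Tw|$ on $B$ and $\Phi=0$ elsewhere. Differentiating along $e^{sX}T$ gives $\E_\nu\langle X\Phi,\Phi\rangle=0$ whenever $\tr X=0$. Hence
$$
\E\,\Phi\Phi^T=\frac{\mu(B)}{d'}I\preceq\frac Id .
$$
Moreover $A_g$ is the positivity set of $\langle g,Tw\rangle\in V$.

Suppose in addition that $d<2^n$ and that nonzero functions in $V$ have fewer than $d$ zeros. Then any $d$ of the vectors $v(x)$ are independent. A subspace of dimension $1\leq i<d$ contains at most $i$ of them, so its ratio is at least $(1-i2^{-n})/(d-i)>1/d$. Therefore $U=\{0\}$ and $B=Q_n$, and the coordinates of $Tv$ form the required basis.

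For (b), the function $T\mapsto\E|Tv|$ is a norm on $d\times d$ matrices, so it attains its minimum on $SL_d(\R)$. For a minimizer $T$, the same differentiation shows that $\E\,[(Tv)(Tv)^T/|Tv|]$ is a multiple of $I$. Take $\Phi=Tv/\E|Tv|$. \qed

\end{document}
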